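\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IRn}{\mathbb{R}^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\capac}{cap}

\title[A Short Proof of the Wiener Criterion at infinity]
{A Short Proof of the Wiener Criterion at $\infty$ for Degenerate Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Wiener criterion at $\infty$ of Abdulla and Brazke for elliptic
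equations with weight $|x|^\gamma$, $\gamma>2-n$. It covers all five equivalent conditions of
their theorem. The proof uses no Green function, no capacitary measure and no exceptional set.
It rests on one estimate for a capacitary potential on a sphere, which follows from the symmetry
of the energy and Moser's Harnack inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Result}

This paper gives a short proof of the criterion of Abdulla and Brazke \cite{AB} which decides,
for an unbounded open set $\Omega\subset\IRn$, $n\ge2$, whether the problem
\begin{equation}\label{DP}\tag{DP}
  \A u\coloneqq\nabla\cdot(A\nabla u)=0\quad\text{in }\Omega,
  \qquad u=f\quad\text{on }\partial\Omega
\end{equation}
has only one bounded solution. Here $f$ is a bounded Borel function, and $A$ is a measurable field
of symmetric matrices on $\IRn$ with
\begin{equation}\label{eq:ell}
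  \lambda^{-1}|x|^\gamma|\xi|^2\le\xi\cdot A(x)\xi\le\lambda|x|^\gamma|\xi|^2,
  \qquad \lambda\ge1,\qquad \alpha\coloneqq n+\gamma-2>0 .
\end{equation}

We use the terminology of \cite{AB,HKM}. Let $\mathrm d\mu_\gamma=|x|^\gamma\dd x$. An
\emph{$\A$-harmonic} function is a continuous weak solution of $\A u=0$ of class
$H^{1,2}_{\mathrm{loc}}$ with respect to $\mu_\gamma$. A lower semicontinuous function $v$ with
values in $(-\infty,\infty]$, finite on a dense set, is \emph{$\A$-superharmonic} if the following
holds on each relatively compact open subset $U$ of its domain: every $\A$-harmonic
$h\in C(\overline U)$ with $h\le v$ on $\partial U$ satisfies $h\le v$ in $U$. In that case $-v$
is \emph{$\A$-subharmonic}.

Put $\partial\pmb\Omega=\partial\Omega\cup\{\infty\}$. The \emph{lower class} of a bounded
function $g$ on $\partial\pmb\Omega$ consists of the $\A$-subharmonic functions $w$ in $\Omega$
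with
\[
  \limsup_{\Omega\ni y\to x}w(y)\le g(x)\qquad\text{for all }x\in\partial\pmb\Omega .
\]
The upper class is defined symmetrically. If the supremum of the lower class equals the infimum of
the upper class, $g$ is called \emph{resolutive} and the common value is denoted by $\HH_g$. As in
\cite{AB}, the \emph{solutions} of \eqref{DP} are the functions $\HH_g$, where $g$ extends $f$ by
an arbitrary real value at $\infty$. The \emph{$\A$-harmonic measure of $\infty$} is
$\omega\coloneqq\HH_{\mathbf 1_\infty}$.

\begin{defi}
The point $\infty$ is \emph{regular} for $\Omega$ if $\omega\equiv0$, and \emph{irregular}
otherwise.
\end{defi}

\begin{defi}\label{def:thin}
A set $E\subset\IRn$ is \emph{$\A$-thin at $\infty$} if it is bounded, or if some
$\A$-superharmonic function $v$ on $\IRn$ satisfies
\[
  -\infty<\liminf_{x\to\infty}v(x)<\liminf_{E\ni x\to\infty}v(x).
\]
Otherwise $E$ is \emph{$\A$-thick at $\infty$}.
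\end{defi}

The first inequality is not displayed in \cite{AB}, but it has to be understood there. Without
it, $v=x_1$ would make the half-space $\{x_1\ge0\}$ thin for the Laplacian, although its Wiener
integral diverges.

Let $B_r=\{|x|<r\}$. The \emph{capacity} of a compact set $K\subset B_R$ is
\[
  \capac(K,B_R)=\inf\Big\{\int\nabla\varphi\cdot A\nabla\varphi\dd x:
  \varphi\in C_c^\infty(B_R),\ \varphi\ge1\text{ on }K\Big\},
\]
and that of an open set is the supremum over its compact subsets. Capacity increases with $K$ and
decreases with $R$.

\begin{thrm}[Abdulla--Brazke]\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item $\infty$ is regular (resp.\ irregular) for $\Omega$.
\item Problem \eqref{DP} has exactly one bounded solution (resp.\ infinitely many).
\item $\Omega^c$ is $\A$-thick (resp.\ $\A$-thin) at $\infty$.
\item The following integral diverges (resp.\ converges):
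\begin{equation}\label{eq:int}
  \int_1^\infty\frac{\capac(\Omega^c\cap\overline B_t,B_{2t})}{\capac(B_t,B_{2t})}
  \frac{\mathrm dt}{t}.
\end{equation}
\item With $E_k=\Omega^c\cap\{2^{k-1}\le|x|\le2^k\}$, the following sum diverges
(resp.\ converges):
\begin{equation}\label{eq:sum}
  \sum_{k=1}^\infty2^{-k(n+\gamma-2)}\capac(E_k,B_{2^{k+1}}).
\end{equation}
\end{enumerate}
\end{thrm}

The standing assumption of \cite{AB} that $\Omega$ has an unbounded component will not be needed.

\subsection{Historical remarks}
Wiener \cite{Wie} characterised the regular finite boundary points for the Laplacian. His test was
extended to uniformly elliptic operators by Littman, Stampacchia and Weinberger \cite{LSW}, and to
weighted ones by Fabes, Jerison and Kenig \cite{FJK}. Regularity of $\infty$ in the above sense is
due to Abdulla, who treated the Laplacian \cite{Ab07} and uniformly elliptic operators
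\cite{Ab12}. Related tests at infinity were proved by It\^o and McKean \cite{IM} for random walks,
by Hansen \cite{Han} for Hunt processes with two-sided Green function bounds, and by Hao
\cite{Hao} for the $p$-Laplacian on graphs. A different notion of regularity at $\infty$ is
studied in \cite{BBM}.

The proof of Theorem~\ref{main} in \cite{AB} uses the weighted Green function and its bounds from
\cite{FJK}, capacitary measures, the fact that irregular boundary points have capacity zero, and a
quoted exponential estimate of Maz'ya type \cite{Maz}. It compares \eqref{eq:int} with
\eqref{eq:sum} by a separate computation, and refers to \cite{Ab12} for condition~(3). Kim's
recent short proof \cite{Kim} of the classical test, for the Laplacian at a finite point, also
uses the Green function and equilibrium measures in both directions.

None of these tools is used here. From one estimate, Lemma~\ref{lem:key}, we derive the cycle
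\[
  \text{\eqref{eq:int} \emph{or} \eqref{eq:sum} converges}
  \ \Longrightarrow\ \text{thin}
  \ \Longrightarrow\ \text{irregular}
  \ \Longrightarrow\ \text{\eqref{eq:int} \emph{and} \eqref{eq:sum} converge}.
\]
Thus thinness is a step of the proof, and the integral never has to be compared with the sum. The
only quantitative result we quote is Harnack's inequality for \emph{uniformly} elliptic equations.

The contribution is this shortening; the individual devices are classical.
Lemma~\ref{lem:rec} is a form of Gauss's reciprocity law. Estimating a potential on a surrounding
sphere by Harnack's inequality goes back to \cite{LSW}; see also \cite[Chapter~6]{HKM}. Summing
the potentials of dyadic pieces, and comparing maxima on successive balls, go back to Wiener
\cite{Wie}. The former is also used in \cite{Ab07,Ab12,AB}, and the latter in
\cite[Lemma~6.25]{HKM} and \cite{Kim}.

\subsection{Notation}
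We write $F=\Omega^c$ and $S_r=\partial B_r$. All balls are centred at the origin. The constants in
$\lesssim$, $\gtrsim$ and $\approx$ depend only on $n$, $\gamma$ and $\lambda$. From now on we drop
the prefix ``$\A$-''.

\section{Preliminaries}

The weight $|x|^\gamma$ is $2$-admissible, so the basic theory of \cite{HKM} applies. We use the
following standard facts.

\begin{itemize}
\item[(F1)] \emph{Stability} \cite[Chapters 6 and 7]{HKM}. Minima, positive multiples and, by
linearity, sums of superharmonic functions are superharmonic. Bounded increasing limits of
(super)harmonic functions are (super)harmonic. If $w$ is subharmonic in $\Omega$ and has upper
limit at most $0$ at each point of $\partial\Omega$, then $\max\{w,0\}$, extended by $0$, is
subharmonic in $\IRn$.

\item[(F2)] \emph{Resolutivity} \cite[\S\S1.2 and 2.4]{CC}; see also \cite[Chapter~9]{HKM} and
\cite[Chapter~1.VIII]{Doob}. Bounded Borel functions $g$ on $\partial\pmb\Omega$ are resolutive,
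$\HH_g$ is bounded, and $g\mapsto\HH_g$ is linear. (This is the Wiener--Brelot theorem. It holds
for every open set once the whole space carries a positive potential, as it does by
Lemma~\ref{lem:whole}. It serves only to define $\omega$ and to prove
Proposition~\ref{prop:unique}.)

\item[(F3)] \emph{Harnack's inequality} \cite{Mos}. Non-negative weak solutions of a uniformly
elliptic equation in divergence form, in a connected open set $U$, satisfy
$\max_Su\le C\min_Su$ on each compact $S\subset U$. The constant depends only on $U$, $S$ and the
ellipticity constants.
\end{itemize}

Comparison with constants shows that a superharmonic function $v$ attains its minimum over a
closed ball on the boundary sphere. In particular,
\begin{equation}\label{eq:min}
  \liminf_{x\to\infty}v(x)=\inf_{\IRn}v\qquad\text{if $v$ is superharmonic in }\IRn .
\end{equation}

\subsection{Potential theory in a ball}
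Fix a ball $B$, and let $\E(\varphi,\psi)=\int_B\nabla\varphi\cdot A\nabla\psi\dd x$ on
$H=H_0^{1,2}(B,\mu_\gamma)$. For a compact set $K\subset B$, let $\mathcal C_K$ be the closure in
$H$ of the set of functions that are at least $1$ a.e.\ in a neighbourhood of $K$. We recall the
two usual descriptions of the \emph{capacitary potential} $u_K=u_{K,B}$.

\begin{itemize}
\item[(F4)] \cite[Chapters 2, 6 and 8]{HKM}, \cite[\S1]{FJK}. The function $u_K$ minimises
$\E(\varphi,\varphi)$ over $\mathcal C_K$, and $\E(u_K,u_K)=\capac(K,B)$. It is superharmonic in
$B$ and harmonic in $B\setminus K$. It is also the lower semicontinuous regularisation of
\[
  \inf\{v: v\ge0\text{ is superharmonic in }B,\ v\ge1\text{ on }K\}.
\]
\end{itemize}

The second description shows that $0\le u_K\le1$, that $u_K=1$ in the interior of $K$, and that
$u_{K,B}$ increases with $B$. With the minimum principle, it also gives $u_{S_r}=1$ in $B_r$.

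\begin{lemma}\label{lem:cap}
If $R\ge\frac43r$, then
$\capac(S_r,B_R)\approx\capac(\overline B_r,B_R)\approx r^\alpha$. Consequently
$\capac(B_t,B_{2t})\approx t^\alpha$.
\end{lemma}

\begin{proof}
A cut-off function equal to $1$ on $\overline B_r$, supported in $B_{4r/3}$ and with gradient
$\lesssim1/r$, gives the upper bounds. If $\varphi\in C_c^\infty(B_R)$ is at least $1$ on $S_r$,
then for each unit vector $\theta$ the Cauchy--Schwarz inequality gives
\[
  1\le\Big(\int_r^\infty|\nabla\varphi(s\theta)|\dd s\Big)^2
  \le\frac{r^{-\alpha}}{\alpha}\int_r^\infty|\nabla\varphi(s\theta)|^2s^{\alpha+1}\dd s .
\]
Since $\alpha+1=\gamma+n-1$, integration in $\theta$ gives the lower bounds. The last claim follows
from $S_{t/2}\subset B_t\subset\overline B_t$.
\end{proof}

The next inequality takes the place of the Green function.

\begin{lemma}\label{lem:rec}
If $K,L\subset B$ are disjoint non-empty compact sets, then
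\[
  \capac(L,B)\,\min_Lu_K\le\capac(K,B)\,\max_Ku_L .
\]
\end{lemma}

\begin{proof}
Let $\psi\in H$ be continuous near $K$, and let $a<\min_K\psi$. For small $s>0$, the map
$\varphi\mapsto(1-sa)\varphi+s\psi$ preserves the property of being at least $1$ near $K$. Hence
$u_K+s(\psi-au_K)\in\mathcal C_K$, and minimality gives $\E(u_K,\psi-au_K)\ge0$. Let
$a\uparrow\min_K\psi$, and apply the same argument to $-\psi$. This yields
\[
  \capac(K,B)\min_K\psi\le\E(u_K,\psi)\le\capac(K,B)\max_K\psi .
\]
Now $u_L$ is continuous near $K$, and $u_K$ is continuous near $L$. So
$\E(u_L,u_K)=\E(u_K,u_L)$ lies between the two sides of the asserted inequality.
\end{proof}

\begin{lemma}\label{lem:key}
Let $R\ge2t>0$, and let $K\subset B_R$ be a compact set that does not meet the shell
$\{t<|x|<2t\}$. Then on the sphere $S=S_{3t/2}$,
\[
  u_{K,B_R}\lesssim t^{-\alpha}\capac(K,B_R),
  \qquad\text{and}\qquad
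  u_{K,B_R}\approx t^{-\alpha}\capac(K,B_R)\quad\text{if }K\subset\overline B_t .
\]
\end{lemma}

\begin{proof}
We may assume that $K\neq\emptyset$. The function $y\mapsto u_K(ty)$ solves the equation with
matrix $t^{-\gamma}A(ty)$ in the connected set $\{1<|y|<2\}$. There this matrix is uniformly
elliptic, with constants independent of $t$. So $\max_Su_K\lesssim\min_Su_K$ by (F3).

Lemma~\ref{lem:rec}, applied to the pairs $(K,S)$ and $(S,K)$, gives
\[
  \min_Su_K\le\frac{\capac(K,B_R)}{\capac(S,B_R)}\max_Ku_S,
  \qquad
  \max_Su_K\ge\frac{\capac(K,B_R)}{\capac(S,B_R)}\min_Ku_S .
\]
Here $\capac(S,B_R)\approx t^\alpha$ by Lemma~\ref{lem:cap}. Moreover $u_S\le1$, with equality on
$K$ if $K\subset\overline B_t$.
\end{proof}

\subsection{Potential theory in the whole space}
For a compact set $K$, let $h_K$ be the increasing limit of $u_{K,B_R}$ as $R\to\infty$. By (F1),
$h_K\colon\IRn\to[0,1]$ is superharmonic, and it is harmonic off $K$. It equals $1$ in the interior
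of $K$.

\begin{lemma}\label{lem:whole}
Let $K\subset B_\rho$ be compact. Then $h_K(x)\to0$ as $x\to\infty$. If
$K\cap B_{2t}=\emptyset$, then $h_K(0)\lesssim t^{-\alpha}\capac(K,B_\rho)$.
\end{lemma}

\begin{proof}
For $R\ge\rho$ we have $\capac(K,B_R)\le\capac(K,B_\rho)$. So Lemma~\ref{lem:key} gives
$h_K\lesssim t^{-\alpha}\capac(K,B_\rho)$ on $S_{3t/2}$ whenever $K$ misses $\{t<|x|<2t\}$. Letting
$t\to\infty$ proves the first claim. The maximum principle in $B_{3t/2}$ proves the second.
\end{proof}

\section{Proof of the Main Theorem}

The proof consists of four propositions. The first one is the equivalence of (1) and (2), which is
a matter of linearity, as in \cite{Ab07,AB}.

\begin{prop}\label{prop:unique}
For each bounded Borel function $f$, problem \eqref{DP} has exactly one bounded solution if
$\infty$ is regular, and infinitely many otherwise.
\end{prop}

\begin{proof}
Extend $f$ by $f(\infty)=0$. By (F2), the solutions are the bounded functions $\HH_f+c\,\omega$,
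$c\in\IR$.
\end{proof}

Next we sum potentials. We enlarge each $E_k$ first, so that its potential equals $1$ at every
point of $E_k$.

\begin{prop}\label{prop:thin}
If either \eqref{eq:int} or \eqref{eq:sum} converges, then $F$ is thin at $\infty$.
\end{prop}

\begin{proof}
We may assume that $F$ is unbounded. Let $c_k=\capac(E_k,B_{2^{k+2}})$. By monotonicity,
\[
  c_k\le\capac(E_k,B_{2^{k+1}}),\qquad
  c_k\le\capac(F\cap\overline B_t,B_{2t})\quad\text{for }2^k\le t\le2^{k+1}.
\]
In view of Lemma~\ref{lem:cap}, either hypothesis therefore gives
$\sum_k2^{-k\alpha}c_k<\infty$.

Choose $\varphi_k\in C_c^\infty(B_{2^{k+2}})$ with $\varphi_k>1$ on $E_k$ and
$\E(\varphi_k,\varphi_k)<c_k+1$. The compact set
$K_k=\{\varphi_k\ge1\}\setminus B_{2^{k-2}}$ contains $E_k$ in its interior, and
$\capac(K_k,B_{2^{k+2}})<c_k+1$. Hence $h_{K_k}=1$ on $E_k$, and Lemma~\ref{lem:whole} with
$t=2^{k-3}$ gives
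\[
  h_{K_k}(0)\lesssim2^{-k\alpha}(c_k+1).
\]
The right-hand side is summable, so for large $m$ the function
\[
  v=\min\Big\{1,\sum_{k\ge m}h_{K_k}\Big\}
\]
satisfies $v(0)<1$. It is non-negative, superharmonic by (F1), and equal to $1$ on
$F\setminus B_{2^{m-1}}$. By \eqref{eq:min},
\[
  0\le\liminf_{x\to\infty}v(x)\le v(0)<1=\liminf_{F\ni x\to\infty}v(x).\qedhere
\]
\end{proof}

A function that witnesses thinness yields a member of the lower class of $\mathbf 1_\infty$.

\begin{prop}\label{prop:irr}
If $F$ is thin at $\infty$, then $\infty$ is irregular.
\end{prop}

\begin{proof}
There are $\rho>0$ and a superharmonic function $v\colon\IRn\to[0,1]$ such that
\[
  \liminf_{x\to\infty}v(x)=0,\qquad v=1\text{ on }F\setminus B_\rho .
\]
Indeed, if $F$ is bounded, take $v=0$. Otherwise take the function in Definition~\ref{def:thin},
subtract its infimum, which is finite by \eqref{eq:min}, multiply by a large constant, and
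truncate at $1$.

The function $w=1-v-h_{\overline B_\rho}$ is subharmonic in $\IRn$, with $w\le1$ everywhere and
$w\le0$ on $F$. Being upper semicontinuous, it belongs to the lower class of $\mathbf 1_\infty$.
By Lemma~\ref{lem:whole}, $\limsup_{x\to\infty}w(x)=1$. So $w(x)>0$ at some point $x$. This point
lies in $\Omega$, and $\omega(x)\ge w(x)>0$.
\end{proof}

Finally, we bound the Wiener integrand by the increments of a bounded monotone function.

\begin{prop}\label{prop:conv}
If $\infty$ is irregular, then both \eqref{eq:int} and \eqref{eq:sum} converge.
\end{prop}

\begin{proof}
Some member of the lower class of $\mathbf 1_\infty$ is positive somewhere. Let $w$ be its
positive part, extended by $0$ on $F$. Then $w$ is subharmonic in $\IRn$ by (F1), and $w\le1$ by
\eqref{eq:min} applied to $-w$. The function
\[
  M(t)=\max_{\overline B_t}w=\max_{S_t}w
\]
is non-decreasing and at most $1$, and $M(t_0)>0$ for some $t_0\ge1$.

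Let $t\ge t_0$ and $K=F\cap\overline B_t$. In $B_{2t}$ the function $1-w/M(2t)$ is non-negative
and superharmonic, and it equals $1$ on $K$. By (F4) it majorises $u_{K,B_{2t}}$. Evaluate both at
a point of $S_{3t/2}$ where $w=M(3t/2)\ge M(t)$. Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:incr}
  t^{-\alpha}\capac(F\cap\overline B_t,B_{2t})
  \lesssim1-\frac{M(t)}{M(2t)}\le\frac{M(2t)-M(t)}{M(t_0)} .
\end{equation}
For $t=2^k$ the right-hand side telescopes. Since $E_k\subset F\cap\overline B_{2^k}$, the sum
\eqref{eq:sum} converges. Likewise, for every $T>t_0$,
\[
  \int_{t_0}^T\big(M(2t)-M(t)\big)\frac{\mathrm dt}t
  =\int_T^{2T}M(t)\frac{\mathrm dt}t-\int_{t_0}^{2t_0}M(t)\frac{\mathrm dt}t\le\log2 .
\]
By Lemma~\ref{lem:cap}, the quotient in \eqref{eq:int} is bounded and is comparable to the
left-hand side of \eqref{eq:incr}. Hence \eqref{eq:int} converges.
\end{proof}

Propositions~\ref{prop:thin}, \ref{prop:irr} and~\ref{prop:conv} form the cycle stated in the
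introduction, so conditions (1), (3), (4) and (5) are equivalent. Together with
Proposition~\ref{prop:unique}, this proves Theorem~\ref{main}.

\end{document}
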